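\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lecp}{\leq_{\mathrm{cp}}}
\newcommand{\oD}{\overline{D}}
\newcommand{\reg}{\mathrm{reg}}
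\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Maximal extensions of relative entropy to channels]
{Maximal extensions of relative entropy to quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Gour's regularized maximal extension of the Kullback--Leibler
divergence for every pair of finite-dimensional quantum channels.
It is given by a single-letter formula, in which a weighted trace norm is
minimized over all input matrices of trace one, positive or not.
The formula follows from an asymptotic equipartition theorem whose proof
restores unitality exactly by means of Cartan's Theorem~B.

We show that the regularized maximal extension is not additive, and that it
exceeds the Belavkin--Staszewski (BS) channel divergence on an open set of
pairs of qubit channels.
Nevertheless, a largest additive extension exists.
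It is the maximum of Okayasu's operator-valued BS relative entropy over the
trace-one inputs whose complementary output is positive.
The BS channel divergence is the largest additive extension that is lower
semicontinuous.
The last two results also hold for R\'enyi divergences of order
$1<\alpha\leq2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A classical divergence has many quantum extensions that satisfy the data
processing inequality.
The largest is obtained by minimizing the divergence over reverse tests,
that is, over preparations of the two states from two probability vectors.
Matsumoto \cite{mat} showed that for the Kullback--Leibler divergence $D_1$
the result is the Belavkin--Staszewski (BS) relative entropy \cite{bs}, and
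that for the R\'enyi divergence $D_\alpha$ with $\alpha\leq2$ it is the
geometric R\'enyi divergence.
Hiai \cite{hiai} carried the theory over to von Neumann algebras, and
Rubboli \cite{rub} recently found the largest additive extension for
$\alpha>2$.

Gour \cite{gour} began the corresponding study for channels.
He considered extensions that decrease under superchannels and are additive
under tensor products.
He proved that $D_1$ has only one such extension to classical channels, and
that its smallest extension to quantum channels is the regularized Umegaki
channel divergence.
At the upper end he introduced
\[
 \oD_\alpha(\Phi\|\Psi)
 \coloneqq
 \inf\Bigl\{D_\alpha(p\|q)\Bigm|
 \Phi=\sum_ip_i\Lambda_i,\ \Psi=\sum_iq_i\Lambda_i,\
 \Lambda_i\text{ channels}\Bigr\}
\]
and its regularization $\oD_\alpha^{\reg}$.
The latter measures the cost per copy of an exact classical simulation of the
pair, in the sense of \cite{mat-channel}.
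It bounds every additive extension from above.
The analogy with states suggests that $\oD_1^{\reg}$ should be the BS channel
divergence $\widehat D_1$ of \cite{ff,kw,hr}.
As far as we know, no formula for $\oD_1^{\reg}$ was available for general
channels.
Nor was it known whether $\oD_1^{\reg}$ is additive, or whether a largest
additive extension exists.

In this paper we settle these questions.
We start from the idea of Okayasu \cite{oka} to apply functional calculus to
Radon--Nikodym (RN) derivatives in the commutant of a Stinespring
representation, and to keep the result as an operator
$\widehat S_f(\Phi\|\Psi)$ on the input space.
(In finite dimensions, see also the superoperator perspectives of
\cite{fmvw}.)
By \cite[Theorem~8.3]{oka}, $\widehat D_1$ is the maximum of the
operator-valued BS relative entropy
$D_{\mathrm{BS}}^{\mathrm{op}}(\Phi\|\Psi)$ over input states.
An operator, however, can also be paired with inputs that are not positive.
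These inputs turn out to govern reverse tests of channels.

Let $V\colon\cH\to\cK\otimes\cE$ be a minimal Stinespring isometry of $\Phi$,
and put $\nu_\rho\coloneqq\Tr_{\cK}V\rho V^*$ for $\rho\in\bB(\cH)$.
Suppose that a multiple of $\Psi$ dominates $\Phi$; otherwise all the
divergences below are infinite.
The RN derivative of $\Phi$ with respect to $\Psi$, restricted to its range,
is an invertible operator $T$ on $\cE$.
Our main result (Theorem~\ref{thm:regularized}) is the formula
\begin{equation}\label{eq:main}
 \oD_1^{\reg}(\Phi\|\Psi)
 =
 \sup_{\substack{0\leq s,t\leq1\\ s+t>0}}
 \Bigl\{-\frac{2}{s+t}\log
 \min_{\substack{\rho\in\bB(\cH)\\ \Tr\rho=1}}
 \bigl\|T^{-s/2}\nu_\rho T^{-t/2}\bigr\|_1\Bigr\}.
\end{equation}
The minimum is over all complex matrices of trace one.

We deduce \eqref{eq:main} from an asymptotic equipartition theorem
(Theorem~\ref{thm:aep}).
Its special case for states is the equipartition property under maximal
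distances of Regula, Lami, Berta, and Tomamichel \cite{rlbt}.
For channels, a truncation of $\Phi^{\otimes n}$ is no longer unital, and
Gour \cite{gour-aep} has shown, for smoothing in the diamond norm, that
requiring exact normalization can change the asymptotic rate.
We view the defect of unitality as a polynomial on the subspace
$\{\nu_\rho\}$ of $\bB(\cE)$.
Cartan's Theorem~B extends this polynomial to $\bB(\cE)$ with subexponential
loss, and the extension is a correction small enough to preserve complete
positivity.

We also prove (Theorem~\ref{thm:largest}) that $D_1$ has a largest additive
extension, namely
\[
 D_1^\sharp(\Phi\|\Psi)
 =
 \max\bigl\{\Tr\rho\,D_{\mathrm{BS}}^{\mathrm{op}}(\Phi\|\Psi)
 \bigm|\Tr\rho=1,\ \nu_\rho\geq0\bigr\}.
\]
It is the cost of a reverse test assisted by a classical catalyst.
When $\Phi$ has full Kraus rank, it equals $\widehat D_1$.
It follows that $\widehat D_1$ is the largest lower semicontinuous additive
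extension.
These results hold for all orders $1\leq\alpha\leq2$.

We conclude with qubit examples in which each of the inequalities
\[
 \widehat D_1\leq D_1^\sharp\leq\oD_1^{\reg}
\]
is strict.
The second is strict on an open set of pairs, and consequently
$\oD_1^{\reg}$ is not additive.
We do not determine $\oD_\alpha^{\reg}$ for $\alpha\neq1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All Hilbert spaces are finite-dimensional, and logarithms are natural.
We write $X>Y$ if $X-Y$ is positive and invertible, and $\|\cdot\|_1$ for the
trace norm.
A \emph{channel} is a unital completely positive (CP) map
$\Phi\colon\bB(\cK)\to\bB(\cH)$.
We write $\Phi\lecp\Psi$ if $\Psi-\Phi$ is CP, and $\Phi\ll\Psi$ if
$\Phi\lecp c\Psi$ for some $c>0$.
A probability vector $p$ is identified with the channel
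$\sum_jp_j\delta_j\colon M_N(\C)\to\C$, where $\delta_j(x)\coloneqq x_{jj}$.

Throughout, $1\leq\alpha\leq2$ and $\beta\coloneqq\alpha-1$.
Set
\[
 h(x)\coloneqq
 \begin{cases}
 x,&\beta=0,\\
 e^{\beta x},&\beta>0.
 \end{cases}
\]
Then
\[
 D_\alpha(p\|q)
 =
 h^{-1}\Bigl(\sum_{i:\,p_i>0}p_i\,h\bigl(\log(p_i/q_i)\bigr)\Bigr),
\]
with the value $+\infty$ if $p_i>0=q_i$ for some $i$.

A \emph{superchannel} is a transformation
$\Phi\mapsto\Theta_1\circ(\Phi\otimes\id)\circ\Theta_2$ with fixed channels
$\Theta_1$ and $\Theta_2$.

\begin{definition}[{\cite{gour}}]
An \emph{additive extension} of $D_\alpha$ is a $[0,+\infty]$-valued function
$\bD$ on pairs of channels with the following properties:
\begin{enumerate}
\item $\bD$ does not increase when one superchannel is applied to both
arguments;
\item $\bD(\Phi_1\otimes\Phi_2\|\Psi_1\otimes\Psi_2)
=\bD(\Phi_1\|\Psi_1)+\bD(\Phi_2\|\Psi_2)$;
\item $\bD(p\|q)=D_\alpha(p\|q)$ for probability vectors $p,q$.
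\end{enumerate}
\end{definition}

A \emph{reverse test} of $(\Phi,\Psi)$ consists of probability vectors $p,q$
and finitely many channels $\Lambda_i$ such that $\Phi=\sum_ip_i\Lambda_i$ and
$\Psi=\sum_iq_i\Lambda_i$.
In this situation the superchannel with $\Theta_1=\id$ and
$\Theta_2(x)=\sum_ie_{ii}\otimes\Lambda_i(x)$ takes $(p,q)$ to $(\Phi,\Psi)$.
Hence
\begin{equation}\label{eq:upper}
 \bD\leq\oD_\alpha
\end{equation}
for every additive extension $\bD$ of $D_\alpha$.

Images of reverse tests under superchannels are reverse tests, and so are
tensor products of reverse tests.
Therefore $\oD_\alpha$ satisfies (1) and is subadditive, and
\[
 \oD_\alpha^{\reg}(\Phi\|\Psi)
 \coloneqq
 \lim_{n\to\infty}\frac1n\oD_\alpha(\Phi^{\otimes n}\|\Psi^{\otimes n})
 \leq\oD_\alpha(\Phi\|\Psi).
\]
If $\Phi\not\ll\Psi$, then every reverse test has an index with $p_i>0=q_i$,
so that $\oD_\alpha(\Phi\|\Psi)=+\infty$.
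A tensor product of pairs satisfies $\ll$ if and only if each factor does.
Thus $\oD_\alpha^{\reg}(\Phi\|\Psi)=+\infty$ as well.

Let $V\colon\cH\to\cK\otimes\cE$ be a minimal Stinespring isometry of $\Phi$.
For $X\in\bB(\cE)$, set
\[
 \Phi_X(x)\coloneqq V^*(x\otimes X)V,
 \qquad
 \Gamma(X)\coloneqq\Phi_X(1).
\]
By the RN theorem \cite{arv,bs86}, the linear map $X\mapsto\Phi_X$ is
injective, $\Phi_X$ is CP if and only if $X\geq0$, and every CP map
$\Theta\ll\Phi$ has the form $\Phi_X$.

We use the operator-valued divergence $\widehat S_f$ of \cite{oka} for
$f_1(t)\coloneqq t\log t$ and $f_\alpha(t)\coloneqq t^\alpha$, $\alpha>1$.
Thus $\widehat S_{f_1}=D_{\mathrm{BS}}^{\mathrm{op}}$.

\begin{lemma}\label{lem:T}
Let $\Phi\ll\Psi$ be channels.
There is a unique $T\in\bB(\cE)$ with $T>0$ such that, for $X\geq0$,
\begin{equation}\label{eq:T}
 \Phi_X\lecp\Psi
 \iff
 X\leq T^{-1}.
\end{equation}
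Moreover,
\[
 \widehat S_{f_\alpha}(\Phi\|\Psi)=\Gamma(h(\log T)).
\]
The operator associated with a tensor product of two pairs is
$T_1\otimes T_2$.
\end{lemma}

\begin{proof}
Let $V_0\colon\cH\to\cK\otimes\cF$ be a minimal Stinespring isometry of
$\Psi$, and write $\Phi=\Psi_S$ with $S\geq0$.
By the unitary uniqueness of minimal Stinespring representations, we may take
$\cE=\operatorname{ran}S$ and $V=(1\otimes C)V_0$, where $C$ is $S^{1/2}$
regarded as a map from $\cF$ onto $\cE$.
Put $T\coloneqq S|_{\cE}$.
Since $\Phi_X=\Psi_{C^*XC}$, the left side of \eqref{eq:T} means
$C^*XC\leq1$, or equivalently $T^{1/2}XT^{1/2}\leq1$.
Condition \eqref{eq:T} clearly determines $T$.

By \cite[Proposition~3.7]{oka} with the dominating map $\Psi$,
\[
 \widehat S_{f_\alpha}(\Phi\|\Psi)=V_0^*(1\otimes f_\alpha(S))V_0,
\]
and $f_\alpha(S)=C^*h(\log T)C$.
Finally, tensor products of minimal Stinespring isometries are minimal, and
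the RN derivative of the product pair is $S_1\otimes S_2$.
\end{proof}

The \emph{geometric channel divergence} is
\begin{equation}\label{eq:geometric}
 \widehat D_\alpha(\Phi\|\Psi)
 =
 h^{-1}\Bigl(\max_{\rho\geq0,\ \Tr\rho=1}
 \Tr\rho\,\widehat S_{f_\alpha}(\Phi\|\Psi)\Bigr),
\end{equation}
with the value $+\infty$ if $\Phi\not\ll\Psi$.
It is an additive extension of $D_\alpha$ \cite{ff,kw}.
It is jointly lower semicontinuous by \cite[Theorem~4.9]{oka}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divergences defined by non-positive inputs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\rho\in\bB(\cH)$, the operator $\nu_\rho=\Tr_{\cK}V\rho V^*$ satisfies
$\Tr\nu_\rho X=\Tr\rho\,\Gamma(X)$, and in particular $\Tr\nu_\rho=\Tr\rho$.
Set
\[
 \cU\coloneqq\{\nu_\rho\mid\rho\in\bB(\cH)\},
 \qquad
 \cS\coloneqq\{\nu\in\cU\mid\nu\geq0,\ \Tr\nu=1\}.
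\]
The complex subspace $\cU$ is the annihilator of $\ker\Gamma$, and
\begin{equation}\label{eq:price}
 \Gamma(X)=c1
 \quad\Longrightarrow\quad
 \Tr\nu X=c\Tr\nu,\qquad\nu\in\cU.
\end{equation}
The compact convex set $\cS$ contains $\nu_\rho$ for every density matrix
$\rho$, but it may contain other points.

\begin{definition}
For channels $\Phi\ll\Psi$ and $s,t\in[0,1]$, we define
\begin{align*}
 D_\alpha^\sharp(\Phi\|\Psi)
 &\coloneqq
 h^{-1}\Bigl(\max_{\nu\in\cS}\Tr\nu\,h(\log T)\Bigr),\\
 m_{s,t}(\Phi\|\Psi)
 &\coloneqq
 \min_{\nu\in\cU,\ \Tr\nu=1}\bigl\|T^{-s/2}\nu T^{-t/2}\bigr\|_1,\\
 R(\Phi\|\Psi)
 &\coloneqq
 \sup_{\substack{0\leq s,t\leq1\\ s+t>0}}
 \Bigl\{-\frac2{s+t}\log m_{s,t}(\Phi\|\Psi)\Bigr\}.
\end{align*}
If $\Phi\not\ll\Psi$, we put
$D_\alpha^\sharp(\Phi\|\Psi)=R(\Phi\|\Psi)=+\infty$.
\end{definition}

These quantities do not depend on the choice of $V$.
By Lemma~\ref{lem:T}, $D_\alpha^\sharp$ is obtained from \eqref{eq:geometric}
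by weakening the condition $\rho\geq0$ to $\nu_\rho\geq0$.
Hence $\widehat D_\alpha\leq D_\alpha^\sharp$.
Equality holds when $\cH=\C$, because $\cS$ is then a single point.

For $\nu\in\cS$ we have $m_{s,s}\leq\Tr\nu T^{-s}$, and therefore
\[
 R(\Phi\|\Psi)
 \geq\lim_{s\downarrow0}\Bigl(-\frac1s\log\Tr\nu T^{-s}\Bigr)
 =\Tr\nu\log T.
\]
Thus
\begin{equation}\label{eq:chain}
 \widehat D_1\leq D_1^\sharp\leq R.
\end{equation}

\begin{lemma}\label{lem:duality}
Let $Y\in\bB(\cE)$ be self-adjoint, and let $c>\max_{\nu\in\cS}\Tr\nu Y$.
Then there exists $G>Y$ with $\Gamma(G)=c1$.
\end{lemma}

\begin{proof}
Suppose not.
Then the real affine space $\{G=G^*\mid\Gamma(G)=c1\}$, which contains $c1$,
is disjoint from the open convex set $\{Y+P\mid P>0\}$.
By separation, there is a nonzero self-adjoint $\nu$ such that
$\Tr\nu G\leq\Tr\nu(Y+P)$ for all such $G$ and $P$.
It follows that $\nu\geq0$ and that $\nu$ annihilates $\ker\Gamma$.
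After normalization, $\nu\in\cS$.
Taking $G=c1$ and $P\to0$ gives $c\leq\Tr\nu Y$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fundamental properties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section all pairs of channels satisfy $\Phi\ll\Psi$.

\subsection{Tensor products}

\begin{lemma}\label{lem:tensor}
We have
\begin{align*}
 D_\alpha^\sharp(\Phi_1\otimes\Phi_2\|\Psi_1\otimes\Psi_2)
 &\geq
 D_\alpha^\sharp(\Phi_1\|\Psi_1)+D_\alpha^\sharp(\Phi_2\|\Psi_2),\\
 m_{s,t}(\Phi^{\otimes n}\|\Psi^{\otimes n})
 &\leq m_{s,t}(\Phi\|\Psi)^n.
\end{align*}
\end{lemma}

\begin{proof}
Use tensor products of optimal operators $\nu$, together with the last
assertion of Lemma~\ref{lem:T}.
\end{proof}

\subsection{Reverse tests in the commutant}

\begin{lemma}\label{lem:reverse}
\leavevmode
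\begin{enumerate}
\item
Let $(p,q,(\Lambda_i))$ be a reverse test of $(\Phi,\Psi)$ with
$D_\alpha(p\|q)<+\infty$.
For the indices with $p_i>0$, put $y_i\coloneqq q_i/p_i>0$.
Then there are $X_i\geq0$ such that
\[
 \sum_iX_i=1,\qquad
 \Gamma(X_i)=p_i1,\qquad
 \sum_iy_iX_i\leq T^{-1}.
\]
\item
Let $\Phi=\sum_i\Theta_i$ be a finite sum of CP maps with $\Theta_i(1)=p_i1$,
and let $y_i>0$ satisfy $\sum_iy_i\Theta_i\lecp\Psi$.
Then
\[
 \oD_\alpha(\Phi\|\Psi)\leq h^{-1}\Bigl(\sum_ip_i\,h(-\log y_i)\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $p_i\Lambda_i=\Phi_{X_i}$ by the RN theorem, and apply \eqref{eq:T}
to $\sum_iy_iX_i$.

(2) Discard the zero maps, and put $\Lambda_i\coloneqq\Theta_i/p_i$ and
$q_i\coloneqq y_ip_i$.
The CP map $\Psi-\sum_iy_i\Theta_i$ takes a scalar value at $1$, so it equals
$q_0\Lambda_0$ for a channel $\Lambda_0$ and some $q_0\geq0$.
With $p_0\coloneqq0$ we obtain a reverse test having the stated divergence.
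\end{proof}

\subsection{Lower bounds}

We use Jensen's operator inequality \cite{hp}: if $X_i\geq0$,
$\sum_iX_i=1$, and $f$ is operator convex on an interval containing the
numbers $y_i$, then $f(\sum_iy_iX_i)\leq\sum_if(y_i)X_i$.

\begin{lemma}\label{lem:moment}
Let $X_i\geq0$ and $y_i>0$ satisfy $\sum_iX_i\leq1$, $\Gamma(X_i)=p_i1$, and
$\sum_iy_iX_i\leq T^{-1}$.
Then
\[
 \sum_ip_i\,y_i^{(s+t)/2}\leq m_{s,t}(\Phi\|\Psi),
 \qquad s,t\in[0,1].
\]
\end{lemma}

\begin{proof}
For $0<s\leq1$, the function $y^s$ is operator concave and operator monotone
on $[0,+\infty)$.
Adjoining the operator $1-\sum_iX_i$ with the value $y=0$, we obtain
\[
 \sum_iy_i^sX_i\leq\Bigl(\sum_iy_iX_i\Bigr)^s\leq T^{-s}.
\]
The resulting inequality also holds for $s=0$.
Hence the column operator $C_s$ with entries $y_i^{s/2}X_i^{1/2}T^{s/2}$ is a
contraction.
Put $Y\coloneqq\sum_iy_i^{(s+t)/2}X_i$, so that $T^{t/2}YT^{s/2}=C_t^*C_s$.
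For $\nu\in\cU$ with $\Tr\nu=1$, \eqref{eq:price} gives
\[
 \sum_ip_i\,y_i^{(s+t)/2}
 =\Tr\nu Y
 =\Tr\bigl(T^{-s/2}\nu T^{-t/2}C_t^*C_s\bigr)
 \leq\bigl\|T^{-s/2}\nu T^{-t/2}\bigr\|_1.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
We have
\[
 D_\alpha^\sharp(\Phi\|\Psi)\leq\oD_\alpha(\Phi\|\Psi),
 \qquad
 R(\Phi\|\Psi)\leq\oD_1^{\reg}(\Phi\|\Psi)\leq\log\|T\|.
\]
\end{proposition}

\begin{proof}
Take a reverse test with finite divergence, and let $X_i,y_i$ be as in
Lemma~\ref{lem:reverse}(1).
The function $h(-\log y)$ is $-\log y$ or $y^{-\beta}$ with $0<\beta\leq1$,
so it is operator convex and operator monotone decreasing.
Therefore
\[
 \sum_ih(-\log y_i)X_i
 \geq h\Bigl(-\log\sum_iy_iX_i\Bigr)
 \geq h(\log T).
\]
Pairing with $\nu\in\cS$ and using \eqref{eq:price} proves the first
inequality.

Let $u\coloneqq(s+t)/2>0$.
By Lemma~\ref{lem:moment} and the convexity of the exponential function,
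\[
 m_{s,t}(\Phi\|\Psi)\geq\sum_ip_iy_i^u\geq e^{-uD_1(p\|q)}.
\]
Applying this to $(\Phi^{\otimes n},\Psi^{\otimes n})$ and using
Lemma~\ref{lem:tensor} gives $R\leq\oD_1^{\reg}$.
Finally, $\Phi\lecp\|T\|\Psi$ by \eqref{eq:T}, so the last inequality follows
from Lemma~\ref{lem:reverse}(2) with one term.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The regularized maximal extension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix channels $\Phi\ll\Psi$, and write $R\coloneqq R(\Phi\|\Psi)$ and
$d\coloneqq\dim\cE$.
By \eqref{eq:chain} and Proposition~\ref{prop:lower}, $R$ is finite.

\subsection{Extension of polynomials}

Every homogeneous polynomial $P$ of degree $n$ on the complex vector space
$\bB(\cE)$ can be written as $P(\nu)=\Tr Z\nu^{\otimes n}$ for a unique
$Z\in\bB(\cE^{\otimes n})$ that commutes with permutations of the factors.
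We call such operators \emph{symmetric}.
The next estimate is a form of the postselection technique of \cite{ckr}.

\begin{lemma}\label{lem:postselection}
If $Z\in\bB(\cE^{\otimes n})$ is symmetric, then
\[
 \|Z\|\leq(n+1)^{2d^2}\max_{\|\nu\|_1\leq1}|\Tr Z\nu^{\otimes n}|.
\]
\end{lemma}

\begin{proof}
With the Hilbert--Schmidt inner product, the $*$-algebra of symmetric
operators is the $n$th symmetric power of the Hilbert space $\bB(\cE)$.
Its dimension $N$ is at most $(n+1)^{d^2}$, and its identity operator is
\[
 N\int|a^{\otimes n}\rangle\langle a^{\otimes n}|\,da,
\]
where $da$ is the uniform probability measure on the unit sphere of
$\bB(\cE)$.
Left multiplication by $Z$ on this space has norm $\|Z\|$.
Inserting the integral on both sides of it, we obtain
\[
 \|Z\|
 \leq N^2\max_{a,b}|\langle Za^{\otimes n},b^{\otimes n}\rangle|
 =N^2\max_{a,b}|\Tr Z(ab^*)^{\otimes n}|.
\]
Since $\|ab^*\|_1\leq1$ for unit vectors $a,b$, the assertion follows.
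\end{proof}

We need two results from several complex variables.
\begin{enumerate}
\item[(A)]
If $\Omega\subseteq\C^N$ is a pseudoconvex open set and $\cU$ is a complex
linear subspace, then every holomorphic function on $\Omega\cap\cU$ extends
to a holomorphic function on $\Omega$.
This follows from the solution of the Levi problem and Cartan's Theorem~B
\cite[Sections~4.2 and~7.4]{hor}.
\item[(B)]
Let $O\subseteq\R^k$ be open and convex.
If $v(\zeta,z)$ is plurisubharmonic on $\C^N\times(O+i\R^k)$ and independent
of $\operatorname{Im}z$, then $\inf_zv(\zeta,z)$ is plurisubharmonic in
$\zeta$ or identically $-\infty$.
This is Kiselman's minimum principle \cite{kis}.
\end{enumerate}

The following lemma is an elementary case of extension with subexponential
loss, which is familiar for sections of high powers of a line bundle
\cite{zhang,ran}.

\begin{lemma}\label{lem:extension}
Let $F\colon\bB(\cE)\to[0,+\infty)$ be continuous and positive away from $0$.
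Suppose that $F(c\nu)=|c|F(\nu)$ for $c\in\C$ and that $\log F$ is
plurisubharmonic.
For $n\geq1$, let $Q_n$ be a homogeneous polynomial of degree $n$ on $\cU$
with $|Q_n|\leq C_0(\theta_0F)^n$, where $C_0,\theta_0>0$.
Then, for every $\theta>\theta_0$, there are a constant $C$ and homogeneous
polynomials $P_n$ of degree $n$ on $\bB(\cE)$ such that
\[
 P_n|_{\cU}=Q_n,
 \qquad
 |P_n|\leq C(\theta F)^n.
\]
\end{lemma}

\begin{proof}
The open set $\Omega\coloneqq\{F<1/\theta_0\}$ is balanced and pseudoconvex,
and $\sum_nQ_n$ converges locally uniformly on $\Omega\cap\cU$.
By (A), the sum extends to a holomorphic function $H$ on $\Omega$.
Let $P_n$ be the homogeneous part of degree $n$ of the Taylor series of $H$
at $0$.
Then $P_n|_{\cU}=Q_n$, and
\[
 P_n(\nu)=\frac1{2\pi}\int_0^{2\pi}H(e^{i\tau}\nu)e^{-in\tau}\,d\tau,
 \qquad\nu\in\Omega.
\]
On the compact set $\{F=1/\theta\}\subseteq\Omega$, every $|P_n|$ is
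therefore bounded by the maximum $C$ of $|H|$ on that set.
The estimate follows by homogeneity.
\end{proof}

\subsection{A Gaussian cutoff}

Fix $r>R$ and $\delta>0$, and put $\psi(z)\coloneqq rz+\delta z^2/2$.
Let $\xi$ be a standard normal random variable, and define
\[
 g_n(x)\coloneqq
 \mathbb E\min\bigl\{1,\ e^{nr-x+\sqrt{n\delta}\,\xi}\bigr\},
 \qquad x\in\R.
\]

\begin{lemma}\label{lem:cutoff}
\leavevmode
\begin{enumerate}
\item
$0<g_n(x)\leq\min\{1,e^{n\psi(1)-x}\}$.
\item
For every $x$ there is $s=s_n(x)\in[0,1]$ such that
\[
 g_n(x)\geq c_ne^{n\psi(s)-sx},
 \qquad
 c_n\coloneqq(2\pi n\delta)^{-1/2}e^{-1-1/(2n\delta)}.
\]
\item
With $z=u+i\tau$,
\[
 \frac1{2\pi}\int_{\R}\frac{e^{n\psi(z)-zx}}{z(1-z)}\,d\tau
 =
 \begin{cases}
 g_n(x),&0<u<1,\\
 g_n(x)-1,&u<0.
 \end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma\coloneqq\sqrt{n\delta}$ and $y\coloneqq x-nr$.
Assertion (1) follows from $\mathbb Ee^{\sigma\xi}=e^{\sigma^2/2}$.

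For (2), let $s$ be the point of $[0,1]$ nearest to $y/\sigma^2$.
On the event $\sigma^2s\leq\sigma\xi\leq\sigma^2s+1$ we have
\[
 \min\{1,e^{-y+\sigma\xi}\}
 \geq\min\{1,e^{-(y-\sigma^2s)}\}
 =e^{-s(y-\sigma^2s)}.
\]
The probability of this event is at least
\[
 (2\pi\sigma^2)^{-1/2}e^{-(\sigma^2s+1)^2/(2\sigma^2)}
 \geq c_ne^{-\sigma^2s^2/2}.
\]
The product of the two bounds is $c_ne^{n\psi(s)-sx}$.

For (3), the Laplace transform $\int_{\R}k(y)e^{zy}\,dy$ equals $1/(z(1-z))$
both for $k(y)=\min\{1,e^{-y}\}$ on $0<u<1$ and for
$k(y)=\min\{1,e^{-y}\}-1$ on $u<0$.
Apply the absolutely convergent inversion formula at $y-\sigma\xi$, and take
expectations.
\end{proof}

Set
\[
 G_n\coloneqq g_n(\log T^{\otimes n}),
 \qquad
 A_s\coloneqq e^{\psi(s)/2}T^{-s/2},
 \qquad
 F(\nu)\coloneqq\min_{s,t\in[0,1]}\|A_s\nu A_t\|_1.
\]

\begin{lemma}\label{lem:psh}
The function $F$ satisfies the assumptions of Lemma~\ref{lem:extension}.
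\end{lemma}

\begin{proof}
Only the plurisubharmonicity of $\log F$ needs proof.
For $z_1,z_2\in\C$ with real parts $s,t\in(0,1)$, put
\[
 v(\nu,z_1,z_2)
 \coloneqq
 \log\bigl\|e^{z_1(r-\log T)/2}\,\nu\,e^{z_2(r-\log T)/2}\bigr\|_1
 +\frac{\delta(s^2+t^2)}4.
\]
The first term is the logarithm of the norm of a holomorphic map, and the
second is convex.
Thus $v$ is plurisubharmonic.
By unitary invariance of the trace norm, $v=\log\|A_s\nu A_t\|_1$ is
independent of the imaginary parts.
Its infimum over $z_1,z_2$ is $\log F(\nu)$ by continuity, so (B) applies.
\end{proof}

The next proposition is the central estimate.
It says that on $\cU$ the defect of unitality of $G_n$ is exponentially
smaller than $F^n$.

\begin{proposition}\label{prop:defect}
Let $Q_n(\nu)\coloneqq\Tr(1-G_n)\nu^{\otimes n}$.
There are $C_0>0$ and $0<\theta_0<1$ such that
\[
 |Q_n(\nu)|\leq C_0\bigl(\theta_0F(\nu)\bigr)^n,
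 \qquad \nu\in\cU,\ n\geq1.
\]
\end{proposition}

\begin{proof}
For $u\in\R$, define
\[
 B_u(\nu)\coloneqq
 \max_{\tau\in\R}e^{\psi(u)-\delta\tau^2/2}\,|\Tr\nu T^{-u-i\tau}|.
\]
Because of the Gaussian factor, the maximum is attained and $B_u(\nu)$ is
continuous in $(u,\nu)$.
By Lemma~\ref{lem:cutoff}(3), there are constants $C_u$, depending only on
$u$, such that
\begin{align}
 |Q_n(\nu)|&\leq C_uB_u(\nu)^n, && u<0,\label{eq:left}\\
 |Q_n(\nu)|&\leq|\Tr\nu|^n+C_uB_u(\nu)^n, && 0<u<1.\label{eq:right}
\end{align}
The definition of $R$ gives
\begin{equation}\label{eq:slack}
 \|A_s\nu A_t\|_1\geq e^{(r-R)(s+t)/2}\,|\Tr\nu|,
 \qquad\nu\in\cU,\ s,t\in[0,1].
\end{equation}

By homogeneity and compactness, it suffices to show that each $\nu\in\cU$
with $F(\nu)=1$ has a neighborhood on which $|Q_n|\leq C_0\theta_0^n$ for
some $C_0$ and some $\theta_0<1$.

First suppose that $\nu=c\omega$ with $c\in\C$ and $\omega\in\cS$.
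Then $|c|\leq1$ by \eqref{eq:slack}, and hence
\[
 B_u(\nu)\leq e^{\psi(u)}\Tr\omega T^{-u}.
\]
At $u=0$ the right-hand side equals $1$, and its derivative is
$r-\Tr\omega\log T$.
By \eqref{eq:chain}, this derivative is at least $r-R>0$.
Thus $B_u(\nu)<1$ for some $u<0$, and \eqref{eq:left} gives the required
neighborhood.

Now suppose that $\nu$ is not a scalar multiple of a positive operator.
Recall that $|\Tr Y|=\|Y\|_1$ holds only for scalar multiples $Y$ of positive
operators.
Choose $s,t\in[0,1]$ with $\|A_s\nu A_t\|_1=1$.
If $s+t>0$, then $|\Tr\nu|<1$ by \eqref{eq:slack}.
If $s=t=0$, then $|\Tr\nu|<\|\nu\|_1=1$.

Put $u\coloneqq(s+t)/2$.
Since $\psi(u)=(\psi(s)+\psi(t))/2-\delta(s-t)^2/8$, we have
\[
 e^{\psi(u)-\delta\tau^2/2}\,|\Tr\nu T^{-u-i\tau}|
 =
 e^{-\delta(s-t)^2/8-\delta\tau^2/2}\,
 \bigl|\Tr(A_s\nu A_t)T^{-i\tau}\bigr|
 \leq1.
\]
Equality would force $s=t$, $\tau=0$, and
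$|\Tr A_s\nu A_s|=\|A_s\nu A_s\|_1$.
Then $\nu$ would be a scalar multiple of a positive operator.
Hence $B_u(\nu)<1$.
By continuity, $B_{u'}(\nu)<1$ for some $u'\in(0,1)$, and \eqref{eq:right}
gives the required neighborhood.
\end{proof}

\subsection{Asymptotic equipartition}

\begin{proposition}\label{prop:repair}
There are self-adjoint $X_n\in\bB(\cE^{\otimes n})$ and numbers
$\varepsilon_n\geq0$, tending to $0$ exponentially fast, such that
\[
 \Gamma^{\otimes n}(X_n)=1,
 \qquad
 (1-\varepsilon_n)G_n\leq X_n\leq(1+\varepsilon_n)G_n.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:extension} and~\ref{lem:psh} and
Proposition~\ref{prop:defect}, there are $C>0$, $\theta<1$, and symmetric
operators $Z_n$ such that
\[
 \Tr Z_n\nu^{\otimes n}=Q_n(\nu)\quad(\nu\in\cU),
 \qquad
 |\Tr Z_n\nu^{\otimes n}|\leq C(\theta F(\nu))^n\quad(\nu\in\bB(\cE)).
\]
For every $\rho\in\bB(\cH)$, the first property gives
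\[
 \Tr\rho^{\otimes n}\,\Gamma^{\otimes n}(G_n+Z_n)
 =(\Tr\nu_\rho)^n
 =\Tr\rho^{\otimes n}.
\]
A symmetric operator is determined by its polynomial, so
$\Gamma^{\otimes n}(G_n+Z_n)=1$.

We have $F(A_s^{-1}\mu A_t^{-1})\leq\|\mu\|_1$ for $\mu\in\bB(\cE)$.
Hence the second property and Lemma~\ref{lem:postselection} yield
\begin{equation}\label{eq:weighted}
 \bigl\|(A_t^{-1})^{\otimes n}Z_n(A_s^{-1})^{\otimes n}\bigr\|
 \leq C(n+1)^{2d^2}\theta^n,
 \qquad s,t\in[0,1].
\end{equation}
Let $\Pi_x$ be the spectral projections of $\log T^{\otimes n}$.
There are at most $(n+1)^d$ of them.
On the range of $\Pi_x$, the operator $A_s^{\otimes n}$ is the scalar
$e^{(n\psi(s)-sx)/2}$.
By Lemma~\ref{lem:cutoff}(2),
\[
 G_n^{-1/2}\Pi_x=\gamma_x\,(A_{s_n(x)}^{-1})^{\otimes n}\Pi_x,
 \qquad 0<\gamma_x\leq c_n^{-1/2}.
\]
Applying \eqref{eq:weighted} to each block
$\Pi_xG_n^{-1/2}Z_nG_n^{-1/2}\Pi_{x'}$ and summing, we obtain
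\[
 \varepsilon_n\coloneqq\bigl\|G_n^{-1/2}Z_nG_n^{-1/2}\bigr\|
 \leq Cc_n^{-1}(n+1)^{2d^2+2d}\theta^n.
\]
Since $c_n^{-1}=O(\sqrt n)$, this tends to $0$ exponentially fast.
The operators $X_n\coloneqq G_n+(Z_n+Z_n^*)/2$ have the required properties.
\end{proof}

\begin{theorem}\label{thm:aep}
Let $\Phi\ll\Psi$ be channels, and let $a\in\R$.
Let $w_n(a)$ be the supremum of all $w\geq0$ for which some channel $\Lambda$
satisfies
\[
 w\Lambda\lecp\Phi^{\otimes n},
 \qquad
 w\Lambda\lecp e^{na}\Psi^{\otimes n}.
\]
If $a>R(\Phi\|\Psi)$, then $w_n(a)\to1$ exponentially fast.
If $a<R(\Phi\|\Psi)$, then $w_n(a)\to0$ exponentially fast.
\end{theorem}

\begin{proof}
Let $a>R$.
Choose $r>R$ and $\delta>0$ with $\psi(1)=r+\delta/2=a$, and take $X_n$ from
Proposition~\ref{prop:repair}.
For large $n$ we have $X_n\geq0$, so $\Lambda\coloneqq(\Phi^{\otimes n})_{X_n}$
is a channel.
Put $w\coloneqq(1+\varepsilon_n)^{-1}$.
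Then $wX_n\leq G_n$, and Lemma~\ref{lem:cutoff}(1) gives $G_n\leq1$ and
$G_n\leq e^{na}(T^{-1})^{\otimes n}$.
By \eqref{eq:T}, the pair $(w,\Lambda)$ is admissible.
Thus $(1+\varepsilon_n)^{-1}\leq w_n(a)\leq1$.

Let $a<R$.
Choose $s,t$ with $e^{a(s+t)/2}m_{s,t}(\Phi\|\Psi)<1$.
For an admissible pair, write $w\Lambda=(\Phi^{\otimes n})_X$.
Lemma~\ref{lem:moment}, with the single operator $X$ and $y=e^{-na}$, and
Lemma~\ref{lem:tensor} give
\[
 w\leq\bigl(e^{a(s+t)/2}m_{s,t}(\Phi\|\Psi)\bigr)^n.
 \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:regularized}
For all channels $\Phi,\Psi\colon\bB(\cK)\to\bB(\cH)$,
\[
 \oD_1^{\reg}(\Phi\|\Psi)=R(\Phi\|\Psi).
\]
\end{theorem}

\begin{proof}
Both sides are infinite unless $\Phi\ll\Psi$.
In that case, Proposition~\ref{prop:lower} gives $\oD_1^{\reg}\geq R$.

Let $a>R$.
By Theorem~\ref{thm:aep}, there are admissible pairs $(w_n,\Lambda_n)$ with
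$w_n\to1$.
Apply Lemma~\ref{lem:reverse}(2) to
\[
 \Theta_1=w_n\Lambda_n,\quad y_1=\tfrac12e^{-na},
 \qquad
 \Theta_2=\Phi^{\otimes n}-\Theta_1,\quad y_2=\tfrac12\|T\|^{-n}.
\]
Each $y_i\Theta_i$ is dominated by $\frac12\Psi^{\otimes n}$, so
\[
 \oD_1(\Phi^{\otimes n}\|\Psi^{\otimes n})
 \leq\log2+nw_na+n(1-w_n)\log\|T\|.
\]
Divide by $n$, let $n\to\infty$, and then let $a\downarrow R$.
\end{proof}

\begin{remark}
The proof shows that reverse tests with three outcomes attain the optimal
rate.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The largest additive extension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to an arbitrary order $1\leq\alpha\leq2$.

\subsection{Catalytic reverse tests}

The catalyst below is a classical pair whose log-likelihood ratio is spread
over a long arithmetic progression.
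As with embezzling states \cite{vdh}, a bounded shift is noticed only at the
two ends.
Here the ends must also be treated exactly, since each part of a reverse
test has to be a multiple of a channel.

\begin{theorem}\label{thm:catalytic}
For all channels $\Phi,\Psi$,
\[
 D_\alpha^\sharp(\Phi\|\Psi)
 =
 \inf_{p,q}
 \bigl\{\oD_\alpha(\Phi\otimes p\|\Psi\otimes q)-D_\alpha(p\|q)\bigr\},
\]
where $p,q$ range over strictly positive probability vectors of the same
length.
\end{theorem}

\begin{proof}
We may assume that $\Phi\ll\Psi$.
The inequality $\leq$ follows from Proposition~\ref{prop:lower},
Lemma~\ref{lem:tensor}, and $D_\alpha^\sharp(p\|q)=D_\alpha(p\|q)$.

For the converse, fix $c>h(D_\alpha^\sharp(\Phi\|\Psi))$ and put
$L\coloneqq\log T$.
By Lemma~\ref{lem:duality}, there is $G>h(L)$ with $\Gamma(G)=c1$.

We first construct $\kappa>0$, an integer $M\geq1$, and operators
$W_l\geq0$, indexed by the integers $|l|\leq M$, such that
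\begin{equation}\label{eq:W}
 \sum_lW_l=1,
 \qquad
 \sum_lh(\kappa l)W_l=G,
 \qquad
 \sum_le^{-\kappa l}W_l\leq T^{-1}.
\end{equation}
Choose $\kappa$ so small that $L'\coloneqq\kappa\lceil L/\kappa\rceil+\kappa$
satisfies $h(L')<G$.
Since $e^{-L'}\leq e^{-\kappa}T^{-1}$, we can choose $0<\varepsilon<1$ such
that
\[
 e^{-L'}+\varepsilon1\leq T^{-1},
 \qquad
 Y_0\coloneqq G-(1-\varepsilon)h(L')-\varepsilon h(0)1\geq0.
\]
Then choose $M$ so large that $\|L'\|\leq\kappa M$ and
\[
 Y\coloneqq\frac{Y_0}{\varepsilon\,(h(\kappa M)-h(0))}\leq1.
\]
Let $\Pi_l$ be the spectral projection of $L'$ at $\kappa l$.
Define $W_l$ to be $(1-\varepsilon)\Pi_l$, with $\varepsilon Y$ added for
$l=M$ and $\varepsilon(1-Y)$ added for $l=0$.
These operators satisfy \eqref{eq:W}.

Next, let $N>4M$, and define probability vectors by
\[
 p_j\coloneqq b_1e^{-\beta\kappa j},
 \qquad
 q_j\coloneqq b_2e^{-\kappa j}p_j,
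 \qquad 1\leq j\leq N,
\]
with normalizing constants $b_1,b_2$.
Put $x_k\coloneqq\kappa k-\log b_2$ for $k\in\mathbb Z$, so that
$x_j=\log(p_j/q_j)$.
By \eqref{eq:W} and \eqref{eq:T}, the CP maps
$\Theta_{j,l}\coloneqq p_j\Phi_{W_l}\otimes\delta_j$ satisfy
\begin{equation}\label{eq:ladder}
 \sum_{j,l}\Theta_{j,l}=\Phi\otimes p,
 \qquad
 \sum_{j,l}e^{-x_{j+l}}\Theta_{j,l}\lecp\Psi\otimes q.
\end{equation}
We group them according to the label
\[
 k(j,l)\coloneqq
 \begin{cases}
 M,&j+l\leq M,\\
 j+l,&M<j+l\leq N-M,\\
 N+M,&j+l>N-M.
 \end{cases}
\]
Then $j+l\leq k(j,l)\leq j+l+2M$.
Moreover, $k(j,l)=j+l$ for all $l$ unless $j$ is one of the $4M$ indices
outside $(2M,N-2M]$.

Let $\Theta_k$ be the sum of the $\Theta_{j,l}$ with label $k$.
Then $\Theta_k(1)=\Gamma(\sum_la_k(l)W_l)$, where
\[
 a_M(l)=\sum_{j=1}^{M-l}p_j,
 \qquad
 a_k(l)=p_{k-l}\quad(M<k\leq N-M),
 \qquad
 a_{N+M}(l)=\sum_{j=N-M-l+1}^Np_j.
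\]
The sequence $p_j$ is constant if $\beta=0$ and geometric if $\beta>0$.
In either case, each $a_k(l)$ is an affine function of $h(\kappa l)$.
By \eqref{eq:W}, $\sum_la_k(l)W_l$ is a linear combination of $1$ and $G$.
Hence $\Theta_k(1)$ is a scalar.

To evaluate this scalar, fix a density matrix $\rho$ and put
$\pi_l\coloneqq\Tr\rho\,\Gamma(W_l)$.
Then $\pi$ is a probability vector with $\sum_l\pi_lh(\kappa l)=c$, and
$\Theta_k(1)=\sum_la_k(l)\pi_l$.
Since $k(j,l)\geq j+l$, \eqref{eq:ladder} allows us to apply
Lemma~\ref{lem:reverse}(2) with $y_k=e^{-x_k}$.
It gives
\[
 \oD_\alpha(\Phi\otimes p\|\Psi\otimes q)
 \leq h^{-1}(\Sigma),
 \qquad
 \Sigma\coloneqq\sum_{j,l}p_j\pi_l\,h(x_{k(j,l)}).
\]
If $\beta=0$, then $p_j=1/N$, and
\[
 \Sigma\leq D_1(p\|q)+c+\frac{8\kappa M^2}N.
\]
If $\beta>0$, then $p_je^{\beta x_j}=N^{-1}e^{\beta D_\alpha(p\|q)}$ for every
$j$, and
\[
 \Sigma\leq e^{\beta D_\alpha(p\|q)}\,c
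 \Bigl(1+\frac{4Me^{2\beta\kappa M}}N\Bigr).
\]
Letting $N\to\infty$, we see that the infimum in the theorem is at most
$h^{-1}(c)$.
It remains to let $c\downarrow h(D_\alpha^\sharp(\Phi\|\Psi))$.
\end{proof}

\subsection{Maximality}

\begin{theorem}\label{thm:largest}
For $1\leq\alpha\leq2$, the function $D_\alpha^\sharp$ is an additive
extension of $D_\alpha$.
Every additive extension $\bD$ of $D_\alpha$ satisfies
$\bD\leq D_\alpha^\sharp$.
\end{theorem}

\begin{proof}
We have already seen that $D_\alpha^\sharp$ is superadditive and agrees with
$D_\alpha$ on probability vectors.
Consider the formula in Theorem~\ref{thm:catalytic}.
Applying a superchannel to the first tensor factor shows that
$D_\alpha^\sharp$ inherits monotonicity from $\oD_\alpha$.
Taking tensor products of catalysts shows that it inherits subadditivity.
Thus $D_\alpha^\sharp$ is an additive extension.

If $\bD$ is an additive extension, then \eqref{eq:upper} gives
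\[
 \bD(\Phi\|\Psi)+D_\alpha(p\|q)
 =\bD(\Phi\otimes p\|\Psi\otimes q)
 \leq\oD_\alpha(\Phi\otimes p\|\Psi\otimes q).
\]
Hence $\bD\leq D_\alpha^\sharp$ by Theorem~\ref{thm:catalytic}.
\end{proof}

\subsection{Comparison with the geometric channel divergence}

We say that $\Phi$ has \emph{full Kraus rank} if its Kraus operators span
$\bB(\cH,\cK)$.

\begin{corollary}\label{cor:geometric}
Let $1\leq\alpha\leq2$.
\begin{enumerate}
\item
If $\Phi$ has full Kraus rank, then
$D_\alpha^\sharp(\Phi\|\Psi)=\widehat D_\alpha(\Phi\|\Psi)$ for every $\Psi$.
\item
$\widehat D_\alpha$ is the largest jointly lower semicontinuous additive
extension of $D_\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $V=\sum_iK_i\otimes e_i$, so that
$\nu_\rho=[\Tr K_i\rho K_j^*]_{i,j}$.
Then $\nu_\rho\geq0$ if and only if $\Tr K\rho K^*\geq0$ for every $K$ in the
span of the $K_i$.
For full Kraus rank, this is equivalent to $\rho\geq0$.

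(2) Let $\bD$ be a jointly lower semicontinuous additive extension.
For $0<\varepsilon<1$, put
\[
 \Delta_\varepsilon(x)\coloneqq
 (1-\varepsilon)x+\varepsilon\frac{\Tr x}{\dim\cK}1,
 \qquad x\in\bB(\cK).
\]
The channel $\Phi\circ\Delta_\varepsilon$ has full Kraus rank.
By Theorem~\ref{thm:largest}, assertion (1), and the monotonicity of
$\widehat D_\alpha$,
\[
 \bD(\Phi\circ\Delta_\varepsilon\|\Psi\circ\Delta_\varepsilon)
 \leq
 \widehat D_\alpha(\Phi\circ\Delta_\varepsilon\|\Psi\circ\Delta_\varepsilon)
 \leq
 \widehat D_\alpha(\Phi\|\Psi).
\]
Letting $\varepsilon\downarrow0$ gives $\bD\leq\widehat D_\alpha$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Special cases and qubit examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{example}[States]\label{ex:states}
Let $\cH=\C$ and $\Phi\ll\Psi$.
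Then $\cU$ is spanned by one density matrix $\nu$.
With $u=(s+t)/2$, we have
\[
 m_{s,t}\geq\Tr\nu T^{-u}\geq e^{-u\Tr\nu\log T}.
\]
Together with \eqref{eq:chain}, this gives $R=D_1^\sharp=\widehat D_1$, in
agreement with \cite{mat}.
\end{example}

\begin{example}[Extreme channels]
Let $\Phi\ll\Psi$, with $\Phi$ an extreme point of the set of channels.
By Choi's criterion \cite{choi}, $\Gamma$ is injective, so $\cU=\bB(\cE)$.
Taking for $\nu$ a rank-one eigenprojection of $T$ for the eigenvalue
$\|T\|$, we obtain
\[
 D_\alpha^\sharp(\Phi\|\Psi)=\oD_1^{\reg}(\Phi\|\Psi)=\log\|T\|.
\]
This is the max-relative entropy of the pair.
\end{example}

\begin{example}[Amplitude damping]\label{ex:damping}
Let $\cH=\cK=\C^2$, and let $\Psi(x)\coloneqq\sum_{i=1}^4K_i^*xK_i$, where
\[
 K_1=\begin{bmatrix}1/\sqrt2&0\\0&1/2\end{bmatrix},\quad
 K_2=\frac1{\sqrt8}\,e_{12},\quad
 K_3=\frac1{\sqrt2}\,e_{21},\quad
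 K_4=\sqrt{\frac58}\,e_{22}.
\]
These operators are linearly independent and satisfy $\sum_iK_i^*K_i=1$.
The map
\[
 \Phi(x)\coloneqq2K_1^*xK_1+4K_2^*xK_2
\]
is the amplitude damping channel with parameter $1/2$.
Here $T=\diag(2,4)$, and
\[
 D_{\mathrm{BS}}^{\mathrm{op}}(\Phi\|\Psi)
 =\diag\bigl(\log2,\ \tfrac32\log2\bigr).
\]
The non-positive input $\rho_0\coloneqq\diag(-1,2)$ satisfies
$\nu_{\rho_0}=\diag(0,1)\in\cS$.
Consequently,
\[
 \widehat D_1(\Phi\|\Psi)=\tfrac32\log2
 <2\log2=D_1^\sharp(\Phi\|\Psi).
\]
For $\alpha>1$ we similarly have
\[
 \widehat D_\alpha(\Phi\|\Psi)
 =\frac1\beta\log\frac{2^\beta+4^\beta}2
 <2\log2=D_\alpha^\sharp(\Phi\|\Psi).
\]
Thus the geometric channel divergence is not the largest additive extension
for any $\alpha\in[1,2]$.
\end{example}

\begin{theorem}\label{thm:nonadditive}
There is a nonempty open set of pairs of qubit channels on which
\[
 \widehat D_1=D_1^\sharp<\oD_1^{\reg}.
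\]
For each pair $(\Phi',\Psi')$ in this set, there are probability vectors
$p,q$ such that
\[
 \oD_1^{\reg}(\Phi'\otimes p\|\Psi'\otimes q)
 <
 \oD_1^{\reg}(\Phi'\|\Psi')+\oD_1^{\reg}(p\|q).
\]
In particular, $\oD_1^{\reg}$ is not additive.
\end{theorem}

\begin{proof}
In Example~\ref{ex:damping}, put
$\Phi^\varepsilon\coloneqq(1-\varepsilon)\Phi+\varepsilon\Psi$ for
$0<\varepsilon<1$.
This channel has full Kraus rank.
Its Kraus operators are $\sqrt{t_i}K_i$, and $T=\diag(t_1,\dots,t_4)$, where
\[
 (t_1,t_2,t_3,t_4)=(2-\varepsilon,\ 4-3\varepsilon,\ \varepsilon,\ \varepsilon).
\]
As $\varepsilon\downarrow0$,
\[
 \widehat D_1(\Phi^\varepsilon\|\Psi)
 =\Bigl\|\sum_i(t_i\log t_i)K_i^*K_i\Bigr\|
 \to\tfrac32\log2.
\]
On the other hand, the input $\rho_0=\diag(-1,2)$ gives
\[
 m_{1/2,1/2}(\Phi^\varepsilon\|\Psi)
 \leq\Bigl\|\bigl[(t_it_j)^{1/4}\Tr K_i\rho_0K_j^*\bigr]_{i,j}\Bigr\|_1
 \to\tfrac12,
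\]
because only the entry $i=j=2$ has a nonzero limit.
Hence, for small $\varepsilon$, the pair $(\Phi^\varepsilon,\Psi)$ satisfies
\begin{equation}\label{eq:gap}
 \widehat D_1<-2\log m_{1/2,1/2}.
\end{equation}

On the open set of pairs of full Kraus rank, $V$ and $T$ can be chosen
continuously by using square roots of the Choi matrices.
There $\widehat D_1$ is continuous, and $m_{1/2,1/2}$ is upper
semicontinuous, being an infimum over $\rho$ of continuous functions.
Therefore \eqref{eq:gap} holds on a neighborhood of
$(\Phi^\varepsilon,\Psi)$.
The first assertion follows from Corollary~\ref{cor:geometric}(1) and
Proposition~\ref{prop:lower}.

For $(\Phi',\Psi')$ in this neighborhood, Theorem~\ref{thm:catalytic}
provides $p,q$ with
\[
 \oD_1(\Phi'\otimes p\|\Psi'\otimes q)
 <\oD_1^{\reg}(\Phi'\|\Psi')+D_1(p\|q).
\]
Since $\oD_1^{\reg}\leq\oD_1$, and $\oD_1^{\reg}(p\|q)=D_1(p\|q)$ by
Theorem~\ref{thm:regularized} and Example~\ref{ex:states}, the second
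assertion follows.
\end{proof}

\end{document}
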